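\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\VP}{\mathrm{VP}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}

\begin{document}

\title[Vop\v{e}nka's Principle for orders, minors, and unsuperstable theories]{The large cardinal strength of Vop\v{e}nka's Principle for linear orders, graph minors, and unsuperstable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Vop\v{e}nka's Principle is equivalent to each of the following statements: there is no proper class of pairwise non-embeddable linear orders; there is no proper class of graphs none of which is a minor of another; there is no proper class of pairwise Wadge-incomparable subsets of the spaces $\lambda^\omega$. Assuming GCH, we show that it is also equivalent to its restriction to the models of any one countable theory that is not superstable. For trees of height $\omega$, a large cardinal compatible with $V=L$ was known to suffice. We obtain the full strength from one further level, by choosing the infinite branches of a tree so that any map respecting them determines an embedding of a given structure.
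\end{abstract}

\maketitle

\section{Introduction}

Our background theory is GBC, G\"odel--Bernays set theory with global choice. Global choice serves only to attach auxiliary data to each member of a proper class.

A set with a binary relation will be called a \emph{digraph}; the word \emph{graph} is reserved for simple undirected graphs. \emph{Vop\v{e}nka's Principle} (VP) denies that there is a proper class of digraphs among which the only homomorphisms are the identities. Equivalently, in any proper class of structures of one signature, some member embeds elementarily into another (see Ad\'amek and Rosick\'y \cite[Chapter 6]{AR}).

There are two natural ways to ask for less. The first is to reverse the arrows in a suitable formulation of VP. This gives Weak Vop\v{e}nka's Principle, which Wilson \cite{Wil} proved equivalent to ``Ord is Woodin,'' a hypothesis far below VP.

The second is to keep the statement and restrict the structures. Nothing is lost if digraphs can be coded in them, as Hedrl\'{\i}n and Pultr \cite{HP} showed for various algebras and Prze\'zdziecki \cite{Prz} showed for abelian groups. Without such a coding the strength can collapse. Laver \cite{Lav} proved in ZFC that there is no infinite antichain of scattered linear orders. Shelah \cite{Sh82} proved that a mild large cardinal, essentially the first $\omega$-Erd\H{o}s cardinal, bounds the size of antichains of trees of height $\omega$ under edge-preserving embeddings.

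We consider three quasi-orders for which no coding of digraphs is apparent. One is embeddability of arbitrary linear orders. The other two are as follows.

\begin{defn}
A graph $G$ is a \emph{minor} of a graph $G'$ if there are pairwise disjoint nonempty connected sets $\pi(v) \subset G'$, for $v \in G$, such that some edge of $G'$ joins $\pi(v)$ to $\pi(w)$ whenever $v$ and $w$ are adjacent.

Give $\lambda^\omega$ the product of the discrete topologies. A set $A \subset \lambda^\omega$ is \emph{Wadge reducible} to a set $A' \subset (\lambda')^\omega$ if it is the preimage of $A'$ under a continuous map $\lambda^\omega \to (\lambda')^\omega$.
\end{defn}

Finite graphs have no infinite antichain under the minor relation, by Robertson and Seymour \cite{RS}. Thomas \cite{Tho} found an infinite antichain of uncountable graphs, and Komj\'ath \cite{Kom} found antichains of every set size. Linear orders also have antichains of every set size \cite[Chapter VIII]{Sh90}. What remains is the question of proper classes, which VP answers in the negative. We know of no earlier determination of how much of VP this requires. Our first result is that it requires all of it.

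\begin{thm}[GBC]\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item\label{item:VP} $\VP$.
\item\label{item:orders} In every proper class of linear orders, some member embeds into another.
\item\label{item:minors} In every proper class of graphs, some member is a minor of another.
\item\label{item:wadge} In every proper class of pairs $\langle\lambda,A\rangle$ with $\lambda$ an infinite cardinal and $A \subset \lambda^\omega$, some member is Wadge reducible to another.
\end{enumerate}
\end{thm}

One direction takes only a few lines.

\begin{proof}[Proof that \eqref{item:VP} implies \eqref{item:orders}, \eqref{item:minors}, and \eqref{item:wadge}]
Statements \eqref{item:orders} and \eqref{item:minors} are immediate, since a subgraph is a minor. For \eqref{item:wadge}, represent $\langle \lambda, A\rangle$ by the disjoint union of $\lambda$ and $\lambda^\omega$, with predicates for $\lambda$ and $A$ and with the evaluation maps $f \mapsto f(n)$. An embedding between two such structures restricts to a map $h : \lambda \to \lambda'$, and it acts on $\lambda^\omega$ by $f \mapsto h \circ f$. This is a Wadge reduction.
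\end{proof}

Our second result shows that the phenomenon is general.

\begin{defn}
For a first-order theory $T$, let $\VP(T)$ say that in every proper class of models of $T$, some member embeds elementarily into another.
\end{defn}

\begin{thm}[GBC + GCH]\label{thm:theories}
Let $T$ be a countable complete theory that is not superstable. Then $\VP(T)$ is equivalent to $\VP$.
\end{thm}

The theorem applies to every countable unstable theory, for example to real closed fields, atomless Boolean algebras, and completions of Peano arithmetic. It also applies to strictly stable theories such as those of imperfect separably closed fields. It is the proper class counterpart of Shelah's theorem that such a $T$ has $2^\lambda$ mutually non-embeddable models in each regular uncountable $\lambda$ \cite[Chapter VIII]{Sh90}.

Some hypothesis on $T$ is needed, since $\VP(T)$ is provable when $T$ is uncountably categorical. Two questions are left open: whether GCH can be dropped, and what happens for superstable theories with the dimensional order property or the omitting types order property. Of GCH we use only CH and a proper class of cardinals $\mu$ with $\mu^\omega=\mu$ and $2^\mu=\mu^+$.

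The rest of Theorem \ref{thm:main} is proved in Sections \ref{sec:restricted} and \ref{sec:coding}, and Theorem \ref{thm:theories} in Sections \ref{sec:theories} and \ref{sec:trees}. As in \cite{Wil}, the task is to design objects between which every map conceals a genuine embedding. A map between the trees of finite sequences from two structures is only a strategy for building an embedding one point at a time. Such strategies correspond to embeddings in forcing extensions, which have little strength (see Bagaria, Gitman, and Schindler \cite{BGS}). We use the infinite branches to make the strategy's answers independent of the position.

The device for this is Solovay's \cite{Sol}: an ordinal can be read off from a supremum by means of a partition into stationary sets. Goldberg \cite{Gol} studies related uniqueness phenomena for elementary embeddings. Our graphs are variants of those of Thomas \cite{Tho}, and Lemma \ref{lem:B} is a diagonalization in the style of Dushnik and Miller \cite{DM}. The passage from models to trees and the homogenization in Claim \ref{claim:hom} come from Shelah's non-structure theory \cite{Sh90,ShE}.

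An inaccessible cardinal $\delta$ is a \emph{Vop\v{e}nka cardinal} if VP holds when the elements of $V_\delta$ are taken as sets and its subsets as classes. This interpretation satisfies GBC, so Theorem \ref{thm:main} has a local form.

\begin{cor}[ZFC]
For an inaccessible cardinal $\delta$, the following statements are equivalent.
\begin{enumerate}
\item $\delta$ is a Vop\v{e}nka cardinal.
\item Among any $\delta$ linear orders of size less than $\delta$, one embeds into another.
\item Among any $\delta$ graphs of size less than $\delta$, one is a minor of another.
\end{enumerate}
\end{cor}

\section{The restricted principles imply VP}\label{sec:restricted}

We write $|q|$ for the length of a sequence $q$, and $q \subset r$ when $q$ is an initial segment of $r$. A \emph{coloring} is a function $c : \lambda^\omega \to 2$ for an infinite cardinal $\lambda$.

\begin{defn}\label{defn:reduction}
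A \emph{reduction} from a coloring $c$ of $\lambda^\omega$ to a coloring $c'$ of $(\lambda')^\omega$ is a $\subset$-preserving map $\sigma : \lambda^{<\omega} \to (\lambda')^{<\omega}$ with the following properties.
\begin{enumerate}
\item\label{item:growth} For all $q \in \lambda^{<\omega}$ and $k<\omega$, there is $r \supset q$ with $|\sigma(r)| \ge k$.
\item\label{item:color} If $f \in \lambda^\omega$ and $\sigma(f) = \bigcup_n \sigma(f \res n)$ is infinite, then $c'(\sigma(f)) = c(f)$.
\end{enumerate}
\end{defn}

The next lemma is proved in Section \ref{sec:coding}.

\begin{lem}\label{lem:coding}
One can assign a coloring $c_X$ to every digraph $X$ in such a way that if there is a reduction from $c_X$ to $c_Y$, then $X$ embeds into $Y$.
\end{lem}

From a coloring $c$ of $\lambda^\omega$ we build three objects. Each contains a \emph{block} $K_f$ for every $f \in \lambda^\omega$, and distinct blocks are disjoint.
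\begin{itemize}
\item The set $A_c = \{f : c(f) = 1\}$, inside the space $\lambda^\omega$. Here $K_f = \{f\}$.
\item The linear order $L_c$, which is the sum of the blocks along the lexicographic order of $\lambda^\omega$. Here $K_f$ is a copy of $\omega$ if $c(f) = 0$, and of its reverse if $c(f) = 1$.
\item The graph $G_c$, which consists of the blocks together with the nodes of $\lambda^{<\omega}$. Here $K_f$ is a triangle if $c(f) = 0$, and a star with three leaves if $c(f) = 1$. Each node is joined to its immediate successors, and each vertex of $K_f$ is joined to every $f \res n$.
\end{itemize}
For $q \in \lambda^{<\omega}$, let $U_q$ be the union of the blocks $K_f$ with $q \subset f$. In $G_c$ we also put into $U_q$ the node $q$ and all its extensions. In all three cases $U_\emptyset$ is the whole space, incomparable nodes give disjoint sets, and $\bigcap_n U_{f \res n} = K_f$. Primes will indicate the corresponding sets for a second coloring $c'$.

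\begin{claim}\label{claim:three}
If $A_c$ is Wadge reducible to $A_{c'}$, or $L_c$ embeds into $L_{c'}$, or $G_c$ is a minor of $G_{c'}$, then there is a reduction from $c$ to $c'$.
\end{claim}

\begin{proof}
Let $\pi$ witness the hypothesis, and write $\pi[U]$ for the image of $U$. In the case of graphs this means $\bigcup_{v \in U}\pi(v)$. We first show:
\[
\text{if } \pi[U_q] \subset U'_t, \text{ then } \pi[U_r] \subset U'_{t \cat \beta} \text{ for some } r \supset q \text{ and some } \beta. \tag{$*$}
\]
For a Wadge reduction, this follows from continuity at any $f \supset q$.

For linear orders, let $r_k$ be $q$ followed by $k$ zeros and a one. The set $U_{r_{k+1}}$ lies entirely below $U_{r_k}$. Let $\beta_k$ be the least $\beta$ such that $\pi[U_{r_k}]$ meets $U'_{t \cat \beta}$. These ordinals are non-increasing, so $\beta_k = \beta_{k+1}$ for some $k$. Then $\pi[U_{r_{k+1}}]$ lies below a point of $U'_{t \cat \beta_k}$ and meets no $U'_{t \cat \beta}$ with $\beta<\beta_k$. Hence it is contained in $U'_{t \cat \beta_k}$.

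For graphs, at most one vertex $v$ has $t \in \pi(v)$. Choose an immediate successor $r$ of $q$ such that $U_r$ contains no such vertex. Since $U_r$ is connected, $\pi[U_r]$ is a connected subset of $U'_t \setminus \{t\}$. The components of the latter set are the sets $U'_{t \cat \beta}$. This proves $(*)$.

Let $\sigma(q)$ be the longest $t$ such that $|t| \le |q|$ and $\pi[U_q] \subset U'_t$. Then $\sigma$ preserves $\subset$, and repeated use of $(*)$ gives condition \eqref{item:growth}. If $\sigma(f)$ is infinite, then
\[ \pi[K_f] \subset \bigcap_n U'_{\sigma(f \res n)} = K'_{\sigma(f)}. \]
For a Wadge reduction this gives $c(f) = c'(\sigma(f))$ directly. The same conclusion holds in the other cases, because neither of the two ordered blocks embeds into the other, and neither of the two finite graphs is a minor of the other.
\end{proof}

Now suppose that VP fails, and take a proper class of digraphs with no homomorphisms between distinct members. By Lemma \ref{lem:coding} and Claim \ref{claim:three}, the orders $L_{c_X}$ for distinct $X$ in this class are mutually non-embeddable. In particular they are distinct, so they form a proper class refuting \eqref{item:orders}. In the same way the graphs $G_{c_X}$ refute \eqref{item:minors} and the sets $A_{c_X}$ refute \eqref{item:wadge}. This reduces Theorem \ref{thm:main} to Lemma \ref{lem:coding}.

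\section{Proof of Lemma \ref{lem:coding}}\label{sec:coding}

We will label each branch with a real. The following lemma lets two colors do the work of all these labels.

\begin{lem}\label{lem:B}
There is a set $B \subset 2^\omega$ with the following property. Suppose that $Z \subset \omega^\omega$ is Borel, that $u,v : Z \to 2^\omega$ are Borel functions with $u$ injective, and that $u(z) \in B \iff v(z) \in B$ for all $z \in Z$. Then $u(z) = v(z)$ for all but countably many $z \in Z$.
\end{lem}

\begin{proof}
List in order type $2^{\aleph_0}$ all triples $\langle Z,u,v\rangle$ in which $Z$ is an uncountable Borel set, $u$ and $v$ are Borel, $u$ is injective, and $u(z) \ne v(z)$ throughout $Z$. At each stage we decide membership in $B$ for at most two reals. Since the current $Z$ has size $2^{\aleph_0}$, there is $z \in Z$ with $u(z)$ still undecided. Decide $v(z)$ if necessary, and then decide $u(z)$ the opposite way.

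For $Z$, $u$, $v$ as in the statement, the restriction to $\{z : u(z) \ne v(z)\}$ cannot be on the list, so that set is countable.
\end{proof}

Fix such a $B$. Given a digraph $\langle X; E\rangle$, choose a regular uncountable $\lambda \ge |X|$ and identify $X$ with a subset of $\lambda$. Let $S$ be the set of ordinals below $\lambda$ of cofinality $\omega$. By Solovay's splitting theorem there is $s : \lambda \to \lambda$ such that $\{\delta \in S : s(\delta) = x\}$ is stationary for every $x<\lambda$.

\begin{defn}
The \emph{label} $\ell(f)$ of $f \in \lambda^\omega$ consists of the four sets
\begin{align*}
&\{\langle m,n\rangle : f(m) < f(n)\}, && \{\langle m,n\rangle : \langle f(m), f(n)\rangle \in E\},\\
&\{n : f(n) \in X\}, && \{n : f(n) = s(\sup f)\},
\end{align*}
coded as an element of $2^\omega$ in a fixed way. We put $c_X(f) = 1$ if and only if $\ell(f) \in B$.
\end{defn}

Let $\sigma$ be a reduction from $c_X$ to $c_Y$, and use primes for the data belonging to $Y$. For $q \in \lambda^{<\omega}$, let $\rho(q)$ be the least ordinal above all entries of all sequences $\sigma(r)$ with $r \supset q$. Choose $p$ with $\rho(p)$ as small as possible. Then $\rho(q) = \rho(p)$ for all $q \supset p$.

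Fix a large regular $\chi$. Call a countable $N \prec H(\chi)$ \emph{suitable} if it contains $\sigma$, $p$, $\lambda$, and $\lambda'$. For such an $N$, put
\[
\delta_N = \sup(N \cap \lambda), \qquad \delta'_N = \sup\{\beta : \beta \text{ is an entry of } \sigma(r) \text{ for some } r \in N \text{ extending } p\}.
\]

\begin{claim}\label{claim:generic}
If $N$ is suitable and $q \in N$ extends $p$, then there is $f \in \lambda^\omega$ extending $q$ such that $\sigma(f)$ is infinite, $\sup f = \delta_N$, $\sup \sigma(f) = \delta'_N$, and $\ell(f) = \ell'(\sigma(f))$.
\end{claim}

\begin{proof}
Let $a = N \cap \lambda$. The space of all $f \in a^\omega$ extending $q$ is homeomorphic to $\omega^\omega$. Let $Z$ consist of those $f$ in this space such that
\begin{enumerate}
\item $f$ is onto $a$,
\item $\sigma(f)$ is infinite, and
\item whenever $r \in N$ extends $p$ and $\beta$ is an entry of $\sigma(r)$, some entry of $\sigma(f)$ is at least $\beta$.
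\end{enumerate}
Each condition is a countable intersection of dense open sets. For the second, use Definition \ref{defn:reduction}\eqref{item:growth} and elementarity. For the third, note that $\beta < \rho(p) = \rho(q')$ for every $q' \supset p$. So $q'$ has an extension whose image has an entry $\ge\beta$, and if $q' \in N$ then such an extension can be found in $N$. Thus $Z$ is an uncountable Borel set.

For $f \in Z$ we have $\sup f = \delta_N$ and $\sup\sigma(f) = \delta'_N$. Because these suprema are constant, the maps $f \mapsto \ell(f)$ and $f \mapsto \ell'(\sigma(f))$ are continuous on $Z$. The first map is injective, since a surjection from $\omega$ onto the well-ordered set $a$ is determined by the relative order of its values. As $\sigma$ preserves colors, Lemma \ref{lem:B} shows that the two maps agree at all but countably many points of $Z$.
\end{proof}

Say that $q \supset p$ \emph{sends} $x$ to $y$ if $q(n) = x$ and $\sigma(q)(n) = y$ for some $n$. By Definition \ref{defn:reduction}\eqref{item:growth}, for any two ordinals below $\lambda$ there is a single $q$ that sends each of them somewhere.

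\begin{claim}
If $q_0$ sends $x$ to $y_0$ and $q_1$ sends $x$ to $y_1$, then $y_0 = y_1$.
\end{claim}

\begin{proof}
For a club of $\delta<\lambda$, there is an elementary submodel of $H(\chi)$ that contains $\sigma$, $p$, $\lambda$, $\lambda'$, $q_0$, $q_1$ and meets $\lambda$ in $\delta$. Choose such a $\delta \in S$ with $s(\delta) = x$. Inside the corresponding model, take a suitable $N$ containing $q_0$, $q_1$, and a cofinal subset of $\delta$. Then $\delta_N = \delta$.

For $i<2$, take $f_i \supset q_i$ as in Claim \ref{claim:generic}, and take $n$ with $q_i(n) = x$ and $\sigma(q_i)(n) = y_i$. We have $f_i(n) = s(\sup f_i)$. Since the labels of $f_i$ and $\sigma(f_i)$ agree,
\[ y_i = \sigma(f_i)(n) = s'(\sup \sigma(f_i)) = s'(\delta'_N). \]
The right side does not depend on $i$.
\end{proof}

We may therefore let $e(x)$ be the unique ordinal to which $x$ is sent. Given $x_0,x_1<\lambda$, take one $q$ that sends both, and extend it to an $f$ as in Claim \ref{claim:generic}. Equality of the labels shows that $e$ respects the order, the vertex sets, and the edge relations at $x_0$ and $x_1$. So $e \res X$ is an embedding of $X$ into $Y$. This proves Lemma \ref{lem:coding}, and with it Theorem \ref{thm:main}.

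\section{$\VP(T)$ implies VP}\label{sec:theories}

Assume GCH, and let $T$ be countable, complete, and not superstable. VP clearly implies $\VP(T)$, so only the converse needs proof. The preceding argument does not apply, because the models of $T$ record only which branches of a tree are present, and their embeddings need not send nodes to nodes.

A \emph{tree on $\lambda$} is a set $I$ with $\lambda^{<\omega} \subset I \subset \lambda^{\le\omega}$. Its infinite members are its \emph{branches}. Two finite tuples $\langle u^i\rangle$ and $\langle v^i\rangle$ from a tree, of the same length, are \emph{similar} if for all $i$ and $j$ (possibly equal):
\begin{itemize}
\item the longest common initial segment of $u^i$ and $u^j$ has the same length as that of $v^i$ and $v^j$, and
\item $u^i$ precedes $u^j$ lexicographically if and only if $v^i$ precedes $v^j$.
\end{itemize}
The only property of $T$ that we use is the following.

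\begin{fact}[Shelah {\cite[Chapter VII, \S3]{Sh90}}; see also {\cite[\S1]{ShE}}]\label{fact:EM}
There are formulas $\varphi_n$ in the language of $T$, and a countable expansion of that language, with the following property. For every tree $I$ there is a structure $M_I$ for the expanded language that satisfies $T$ and is generated by finite tuples $\bar a_\nu$, $\nu \in I$, such that:
\begin{enumerate}
\item similar tuples from $I$ index tuples having the same type in $M_I$;
\item if $\eta \in I$ is a branch and $\nu \in I$ has finite length $n \ge 1$, then $M_I \models \varphi_n(\bar a_\eta,\bar a_\nu)$ if and only if $\nu = \eta \res n$.
\end{enumerate}
\end{fact}

\begin{defn}
A \emph{weak embedding} of a tree $I$ into a tree $J$ assigns to each $\nu \in I$ a natural number $t(\nu)$ and a finite tuple $u(\nu)$ from $J$, subject to the following condition. Let $\eta$ be a branch of $I$, let $\nu = \eta \res (n+1)$, and let $\nu'$ be another immediate successor of $\eta \res n$ with $t(\nu') = t(\nu)$. Then $u(\nu) \cat u(\eta)$ and $u(\nu') \cat u(\eta)$ are not similar.
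\end{defn}

An elementary embedding of $M_I$ into $M_J$, in the language of $T$, yields a weak embedding. Indeed, write the image of $\bar a_\nu$ as a tuple of terms, with code number $t(\nu)$, evaluated at the generators indexed by $u(\nu)$. If the condition failed, then $\varphi_{n+1}$ could not distinguish $\bar a_\nu$ from $\bar a_{\nu'}$ over $\bar a_\eta$.

Consequently, the next lemma turns a counterexample to VP into a counterexample to $\VP(T)$, namely the reducts of the models $M_{I_X}$.

\begin{lem}[GCH]\label{lem:trees}
One can assign a tree $I_X$ to every digraph $X$ in such a way that if $I_X$ weakly embeds into $I_Y$, then $X$ embeds into $Y$.
\end{lem}

We construct the trees here and verify the lemma in Section \ref{sec:trees}.

Given $\langle X;E\rangle$, choose $\lambda = \mu^+$ with $\mu^\omega = \mu \ge |X|$, and identify $X$ with a subset of $\lambda$. Again let $S$ be the set of ordinals below $\lambda$ of cofinality $\omega$. Choose functions $d_k,s_k : \lambda \to \lambda$, for $k<\omega$, such that:
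\begin{itemize}
\item for $\gamma \in S$, the sequence $\langle d_k(\gamma) : k<\omega\rangle$ is increasing and cofinal in $\gamma$;
\item for all $x_0,\ldots,x_{n-1}<\lambda$, there are stationarily many $\gamma \in S$ with $s_k(\gamma) = x_k$ for all $k<n$.
\end{itemize}
Let $\fX = \langle \lambda; <, X, E, S, d_k, s_k\rangle_{k<\omega}$.

\begin{claim}\label{claim:diamond}
There are $D \subset S$ and sets $a_\delta$, for $\delta \in D$, with the following properties. Each $a_\delta$ is a countable cofinal subset of $\delta$ closed under the functions of $\fX$. For all large regular $\chi$, every element of $H(\chi)$ belongs to a countable $N \prec H(\chi)$ such that $N \cap \lambda = a_\delta$ for some $\delta \in D$.
\end{claim}

\begin{proof}
Since $\mu^\omega = \mu$ and $2^\mu = \lambda$, Gregory's theorem \cite{Gre} gives $\diamondsuit(S)$. So there are functions $h_\delta : \delta^{<\omega} \to \delta$, for $\delta \in S$, such that every $h : \lambda^{<\omega} \to \lambda$ extends some $h_\delta$. Let $a_\delta$ be the closure of $\{d_k(\delta) : k<\omega\}$ under $h_\delta$. Let $D$ be the set of $\delta$ for which $a_\delta$ is closed under the functions of $\fX$.

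Given $z \in H(\chi)$, consider the sets $N \cap \lambda$ for countable $N \prec H(\chi)$ containing $z$ and $\fX$. They include a club of countable subsets of $\lambda$, and hence all countable sets closed under a certain $h : \lambda^{<\omega} \to \lambda$ (see \cite[Chapter 8]{Jec}). Any $\delta$ with $h_\delta \subset h$ is as required.
\end{proof}

A \emph{shape} is a structure in the signature of $\fX$ whose universe is a countable limit ordinal with its usual order. For $\delta \in D$, the substructure $a_\delta$ of $\fX$ is isomorphic to a unique shape $\tau(\delta)$. Let $e_\delta : \tau(\delta) \to a_\delta$ be the isomorphism.

A \emph{wide tree} on a shape $\tau$ is a nonempty set $\T$ of finite sequences from $\tau$, closed under initial segments, such that $\{\alpha : q \cat \alpha \in \T\}$ is cofinal in $\tau$ for every $q \in \T$. Using CH, we fix the following objects once and for all, independently of $X$:
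\begin{itemize}
\item an increasing chain $\langle Q_\xi : \xi<\omega_1\rangle$ of countable elementary submodels of $H(\omega_1)$ whose union is $H(\omega_1)$;
\item pairs $\langle \tau_\xi,\T_\xi\rangle \in Q_\xi$, each consisting of a shape and a wide tree on it, with every such pair occurring uncountably often;
\item infinite branches $\eta_\xi \in Q_{\xi+1}$ through $\T_\xi$, such that every dense subset of $\T_\xi$ belonging to $Q_\xi$ contains an initial segment of $\eta_\xi$.
\end{itemize}
These are obtained by a recursion in which each $\eta_\xi$ has only countably many dense sets to meet. By genericity, $\eta_\xi$ is cofinal in $\tau_\xi$.

\begin{defn}
$I_X = \lambda^{<\omega} \cup \{ e_\delta \circ \eta_\xi : \delta \in D \text{ and } \tau_\xi = \tau(\delta)\}$.
\end{defn}

Note that the branch $e_\delta \circ \eta_\xi$ has supremum $\delta$.

\section{Proof of Lemma \ref{lem:trees}}\label{sec:trees}

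Let $\langle t,u\rangle$ be a weak embedding of $I_X$ into $I_Y$, and suppose toward a contradiction that $X$ does not embed into $Y$. We write $\fY$ for the structure built from $Y$ and use primes for its other data.

\begin{claim}\label{claim:hom}
For each $q \in \lambda^{<\omega}$ there is an unbounded set $H_q \subset \lambda$ on which both $t(q \cat \alpha)$ and the similarity class of $u(q \cat \alpha) = \langle u^i_\alpha\rangle_i$ are constant, and such that each coordinate $i$ satisfies one of the following:
\begin{enumerate}
\item $u^i_\alpha$ is the same for all $\alpha \in H_q$;
\item there are a finite sequence $r_i$ and a strictly increasing $y_i : H_q \to \lambda'$ such that $r_i \cat y_i(\alpha) \subset u^i_\alpha$ for all $\alpha \in H_q$.
\end{enumerate}
\end{claim}

\begin{proof}
There are countably many values of $t$ and countably many similarity classes, so we can make both constant on a set of size $\lambda$. We then thin this set once for each coordinate.

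If some value of $u^i_\alpha$ occurs $\lambda$ times, we obtain (1). Otherwise there are $\lambda$ different values. Since $\mu^\omega = \mu$, there is a least $k$ such that $u^i_\alpha \res (k+1)$ takes $\lambda$ different values. By regularity we can arrange that $u^i_\alpha \res k$ is constant and $u^i_\alpha(k)$ is injective. A further thinning makes the latter increasing.
\end{proof}

Fix such data for every $q$. Coordinates of the second kind are called \emph{moving}; the dependence of $r_i$ and $y_i$ on $q$ is suppressed. A \emph{position} is a pair $\langle q,\alpha\rangle$ with $\alpha \in H_q$. We write $\alpha^*$ for the next element of $H_q$ after $\alpha$.

\begin{defn}
The \emph{intervals} of the position $\langle q,\alpha\rangle$ are the closed intervals of ordinals $[y_i(\alpha),y_i(\alpha^*)]$, for the moving coordinates $i$. A sequence $w$ \emph{blocks} the position if $r_i \cat \beta \subset w$ for some moving $i$ and some $\beta \in [y_i(\alpha),y_i(\alpha^*)]$.
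\end{defn}

For a fixed $q$, each ordinal lies in intervals of only finitely many positions $\langle q,\alpha\rangle$.

\begin{claim}\label{claim:blocked}
If $\eta$ is a branch of $I_X$ and $\langle \eta \res n,\eta(n)\rangle$ is a position, then some member of $u(\eta)$ blocks it.
\end{claim}

\begin{proof}
Write the position as $\langle q,\alpha\rangle$. Suppose that $w$ does not block it, and let $i$ be moving. Either $w$ does not properly extend $r_i$, or its next entry after $r_i$ is on the same side of $y_i(\alpha)$ and $y_i(\alpha^*)$ and different from both. In either case $w$ has the same common initial segment with $u^i_\alpha$ as with $u^i_{\alpha^*}$, and compares with them in the same way. So if no member of $u(\eta)$ blocked the position, then $u(q \cat \alpha) \cat u(\eta)$ and $u(q \cat \alpha^*) \cat u(\eta)$ would be similar. This is impossible for a weak embedding.
\end{proof}

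By Claim \ref{claim:diamond}, take a countable $N \prec H(\chi)$ containing $\fX$, $\fY$, and the data of Claim \ref{claim:hom}, such that $a = N \cap \lambda$ equals $a_\delta$ for some $\delta \in D$. Let
\[ \T = \{ q \in a^{<\omega} : q(n) \in H_{q \res n} \text{ for all } n<|q|\}. \]
By elementarity, $H_q \cap a$ is cofinal in $\delta$ for each $q \in \T$. So $\T$ is the image under $e_\delta$ of a wide tree on $\tau(\delta)$. If $q \cat \alpha \in \T$, then the sequences $r_i$ and the endpoints of the intervals of $\langle q,\alpha\rangle$ lie in $N$.

We will find a branch through $\T$ that violates Claim \ref{claim:blocked}. The next claim is where we use that $X$ does not embed into $Y$.

\begin{claim}\label{claim:escape}
Let $q \in \T$, and let $\varepsilon_0,\ldots,\varepsilon_{k-1}$ be embeddings of the substructure $a$ of $\fX$ into $\fY$. Then there are infinitely many $\alpha \in H_q \cap a$ such that no $\varepsilon_j(\alpha)$ lies in an interval of $\langle q,\alpha\rangle$.
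\end{claim}

\begin{proof}
Suppose not. Then for all but finitely many $\alpha \in H_q \cap a$, there are $j<k$ and a moving $i$ with
\[ y_i(\alpha) \le \varepsilon_j(\alpha) \le y_i(\alpha^*). \tag{$\dagger$}\]
Let $\Gamma$ be the set of limit points of $H_q$ in $S$. For $\gamma \in \Gamma$ and moving $i$, define
\[ g_i(\gamma) = \sup y_i[H_q \cap \gamma], \qquad p_i(\gamma) = \big\{ \langle s_n(\gamma), s'_n(g_i(\gamma))\rangle : n<\omega\big\}. \]
Here $g_i(\gamma)<\lambda'$, because it has cofinality $\omega$. The set $\Gamma$ and the functions $g_i$ and $p_i$ belong to $N$.

Let $\gamma \in \Gamma \cap N$. As $\gamma$ has cofinality $\omega$, the set $H_q \cap a \cap \gamma$ is cofinal in $\gamma$. So one pair $\langle j,i\rangle$ satisfies $(\dagger)$ for cofinally many $\alpha<\gamma$, which gives $\sup \varepsilon_j[a \cap \gamma] = g_i(\gamma)$. Since $\varepsilon_j$ preserves $S$ and the functions $d_n$, this supremum also equals $\varepsilon_j(\gamma)$. Since $\varepsilon_j$ preserves the functions $s_n$, we conclude that $p_i(\gamma) \subset \varepsilon_j$.

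Call a subset of $\Gamma$ \emph{good} if we can assign a pair $\langle j(\gamma),i(\gamma)\rangle$ to each of its elements $\gamma$ so that, for every $j<k$, the relation
\[ P_j = \bigcup\{ p_{i(\gamma)}(\gamma) : j(\gamma) = j\} \]
is a partial isomorphism from $\langle \lambda;X,E\rangle$ to $\langle \lambda';Y,E'\rangle$. We have shown that every finite subset of $\Gamma$ in $N$ is good. Goodness is defined from parameters in $N$, as it does not mention the $\varepsilon_j$. By elementarity, every finite subset of $\Gamma$ is good.

There are only finitely many possible pairs, and being a partial isomorphism has finite character. By compactness, $\Gamma$ itself is good. Fix relations $P_j$ witnessing this. None of them is defined on all of $X$, so we can choose $x_j \in X$ outside the domain of $P_j$ for each $j<k$. Now $\Gamma$ is the intersection of $S$ with a club, so some $\gamma \in \Gamma$ has $s_j(\gamma) = x_j$ for all $j<k$. Then $x_{j(\gamma)}$ is in the domain of $P_{j(\gamma)}$, a contradiction.
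\end{proof}

Let $\Delta$ be the set of $\theta \in D'$ that are limit points of $N \cap \lambda'$. Both $\Delta$ and
\[ \Lambda = (N \cap \lambda') \cup \Delta \cup \bigcup_{\theta \in \Delta} a'_\theta \]
are countable. Consider the configuration consisting of $\Lambda$, $\Delta$, $\T$, the maps $e_\delta$ and $e'_\theta$ for $\theta \in \Delta$, and the sequences $r_i$ and functions $y_i \res a$ belonging to each $q \in \T$. When $a$ and $\Lambda$ are replaced by their order types, it becomes an element of $H(\omega_1)$. We make this replacement tacitly whenever we speak of membership in a model $Q_\zeta$.

Choose $\xi$ such that $Q_\xi$ contains the configuration, $\tau_\xi = \tau(\delta)$, and $e_\delta$ carries $\T_\xi$ onto $\T$. Put $\eta = e_\delta \circ \eta_\xi$, a branch of $I_X$. By \emph{level $n$} we mean the position $\langle \eta \res n,\eta(n)\rangle$.

\begin{claim}\label{claim:seal}
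Let $q \cat \alpha \in \T$, let $\theta \in \Delta$, and let $r$ be a finite sequence from $a'_\theta$. Suppose that neither $\theta$ nor any entry of $r$ lies in an interval of $\langle q,\alpha\rangle$. Then for all sufficiently large $\beta \in a'_\theta$, no extension of $r \cat \beta$ blocks $\langle q,\alpha\rangle$.
\end{claim}

\begin{proof}
Each interval lies entirely below or entirely above $\theta$. So a sufficiently large $\beta \in a'_\theta$ lies in no interval and is not an entry of any $r_i$. If an extension of $r \cat \beta$ blocked the position by way of $r_i$, then either $|r_i| \le |r|$ and an entry of $r \cat \beta$ would lie in an interval, or $|r_i| > |r|$ and $\beta$ would be an entry of $r_i$.
\end{proof}

\begin{claim}\label{claim:free}
For all finite sets $W \subset I_Y$ and $C \subset \Lambda$, there is a level that is blocked by no member of $W$ and whose intervals are disjoint from $C$.
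\end{claim}

\begin{proof}
Suppose first that $w \in W$ is finite or has an entry outside $N$. Only finitely many initial segments of $w$ lie in $N$, so $w$ can block a level only by way of one of finitely many entries $\beta$. If $\beta$ lies in an interval with endpoints in $N$, then so does the least element of $N \cap \lambda'$ that is $\ge \beta$. We may therefore remove $w$ from $W$ after adding these finitely many elements of $N \cap \lambda'$ to $C$.

Every remaining member of $W$ is a branch with all entries in $N$, so its supremum lies in $\Delta$. Fix a representation of it as $e'_\theta \circ \eta_\zeta$, with $\theta \in \Delta$ and $\tau_\zeta = \tau'(\theta)$, and call $\zeta$ its \emph{index}. We argue by induction on the largest index, for all $C$ simultaneously.

\smallskip
\emph{Case 1: all indices are at most $\xi$.} This includes the case $W = \emptyset$. Let $W_0$ consist of the members with index less than $\xi$. Each of the others has the form $\varepsilon_j \circ \eta$, where
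\[ \varepsilon_j = e'_{\theta_j} \circ e_\delta^{-1} : a \to a'_{\theta_j} \qquad (j<k). \]
Because $\tau'(\theta_j) = \tau_\xi = \tau(\delta)$, these maps are embeddings into $\fY$.

Let $O$ be the set of nodes of $\T$ having an initial segment $q \cat \alpha$ such that the position $\langle q,\alpha\rangle$
\begin{itemize}
\item has intervals disjoint from $C$,
\item is blocked by no member of $W_0$, and
\item is blocked by no extension of the image of the node under any $\varepsilon_j$.
\end{itemize}
This set belongs to $Q_\xi$, since it is defined from the configuration, $C$, and finitely many $\eta_\zeta$ with $\zeta<\xi$.

To see that $O$ is dense, let $q \in \T$. Add to $C$ the ordinals $\theta_j$, the entries of each $\varepsilon_j \circ q$, and the entries $w(|r_i|)$ for $w \in W_0$ and $i$ moving at $q$. For all but finitely many $\alpha \in H_q$, the intervals of $\langle q,\alpha\rangle$ miss this finite set. By Claim \ref{claim:escape}, we can choose such an $\alpha \in a$ for which they also miss every $\varepsilon_j(\alpha)$. Now apply Claim \ref{claim:seal} to each sequence $\varepsilon_j \circ (q \cat \alpha)$. It shows that $q \cat \alpha \cat \beta \in O$ for all sufficiently large $\beta \in H_{q \cat \alpha} \cap a$.

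By genericity, some initial segment of $\eta$ belongs to $O$. This gives the required level.

\smallskip
\emph{Case 2: the largest index is $\zeta>\xi$.} Let $e'_{\theta_j} \circ \eta_\zeta$, for $j<k$, be the members with index $\zeta$, and let $W_0$ consist of the others. Let $O$ be the set of $r \in \T_\zeta$ for which there is a level that
\begin{itemize}
\item has intervals disjoint from $C$,
\item is blocked by no member of $W_0$, and
\item is blocked by no extension of any $e'_{\theta_j} \circ r$.
\end{itemize}
This set belongs to $Q_\zeta$, which contains the configuration, $\eta_\xi$, and every $\eta_{\zeta'}$ with $\zeta'<\zeta$.

To see that $O$ is dense, let $r \in \T_\zeta$. Add to $C$ the ordinals $\theta_j$ and the entries of each $e'_{\theta_j} \circ r$. Apply the induction hypothesis (or Case 1) to $W_0$ and this enlarged set to obtain a level. Since $\T_\zeta$ is wide, Claim \ref{claim:seal} gives an immediate successor of $r$ that belongs to $O$, as witnessed by that level.

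By genericity, some initial segment of $\eta_\zeta$ belongs to $O$. Again this gives the required level.
\end{proof}

Finally, apply Claim \ref{claim:free} with $W$ the set of members of $u(\eta)$ and $C = \emptyset$. The resulting level contradicts Claim \ref{claim:blocked}. Hence $X$ embeds into $Y$, which proves Lemma \ref{lem:trees} and Theorem \ref{thm:theories}.

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{BGS} J.~Bagaria, V.~Gitman, and R.~Schindler, Generic Vop\v{e}nka's Principle, remarkable cardinals, and the weak Proper Forcing Axiom, \emph{Arch. Math. Logic} 56 (2017).

\bibitem{DM} B.~Dushnik and E.~W. Miller, Concerning similarity transformations of linearly ordered sets, \emph{Bull. Amer. Math. Soc.} 46 (1940).

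\bibitem{Gol} G.~Goldberg, The uniqueness of elementary embeddings, arXiv:2103.13961.

\bibitem{Gre} J.~Gregory, Higher Souslin trees and the generalized continuum hypothesis, \emph{J. Symbolic Logic} 41 (1976).

\bibitem{HP} Z.~Hedrl\'{\i}n and A.~Pultr, On full embeddings of categories of algebras, \emph{Illinois J. Math.} 10 (1966).

\bibitem{Jec} T.~Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem{Kom} P.~Komj\'ath, A note on minors of uncountable graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 117 (1995).

\bibitem{Lav} R.~Laver, On Fra\"{\i}ss\'e's order type conjecture, \emph{Ann. of Math.} 93 (1971).

\bibitem{Prz} A.~J. Prze\'zdziecki, An almost full embedding of the category of graphs into the category of abelian groups, \emph{Adv. Math.} 257 (2014).

\bibitem{RS} N.~Robertson and P.~D. Seymour, Graph minors XX: Wagner's conjecture, \emph{J. Combin. Theory Ser. B} 92 (2004).

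\bibitem{Sh82} S.~Shelah, Better quasi-orders for uncountable cardinals, \emph{Israel J. Math.} 42 (1982).

\bibitem{Sh90} S.~Shelah, \emph{Classification theory and the number of non-isomorphic models}, second edition, North-Holland, 1990.

\bibitem{ShE} S.~Shelah, General non-structure theory, preprint Sh:E59.

\bibitem{Sol} R.~M. Solovay, Strongly compact cardinals and the GCH, in \emph{Proceedings of the Tarski Symposium}, Proc. Sympos. Pure Math. 25, Amer. Math. Soc., 1974.

\bibitem{Tho} R.~Thomas, A counter-example to ``Wagner's conjecture'' for infinite graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988).

\bibitem{Wil} T.~M. Wilson, The large cardinal strength of Weak Vop\v{e}nka's Principle, arXiv preprint, 2019.

\end{thebibliography}

\end{document}
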